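\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{protocol}{Protocol}

\title{Corner-Free Sets and Exactly-$N$ Protocols from Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three points $(x,y)$, $(x+\delta,y)$, $(x,y+\delta)$ with $\delta\neq0$ form a
\emph{corner}. Linial and Shraibman found corner-free subsets of $[N]\times[N]$
that are denser than those obtained from Behrend's construction. Their sets come
from an explicit three-player Number On the Forehead (NOF) protocol for
exactly-$N$ that uses $(2.402\ldots+o(1))\sqrt{\log N}$ bits.

We give a short proof of both results, with the smaller constant
$4/\sqrt3=2.309\ldots$. It rests on the fact that three of the four ways to round
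two real numbers also round their sum. One rule handles all inputs, so there are no
carries to follow, no set of good inputs to count, and no covering argument.
\end{abstract}

\section{Introduction}

Long arithmetic progressions cannot be avoided by a finite coloring of the integers
\cite{vdW}, or even by a set of positive density \cite{Sz}. In two dimensions, the
most basic pattern of this kind is the \emph{corner}
$(x,y),(x+\delta,y),(x,y+\delta)$, where $\delta\ne0$. Write $[N]=\{1,\dots,N\}$,
and let $\rho^{\angle}_3(N)$ be the maximum density of a corner-free subset of
$[N]\times[N]$. Ajtai and Szemer\'edi \cite{AS74} proved that this density tends to
zero. By the work of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}, it is at
most $\exp(-(\log N)^{\Omega(1)})$.

The best lower bounds have the form\footnote{Logarithms are binary, and asymptotic
notation refers to $N\to\infty$.}
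\begin{equation}\label{eq:shape}
\rho^{\angle}_3(N)\ge 2^{-(c+o(1))\sqrt{\log N}}.
\end{equation}
Behrend's progression-free sets \cite{Beh} give $c=2\sqrt2=2.828\ldots$. Linial and
Shraibman \cite{LS} were the first to do better, with
$c=2\sqrt{\log e}=2.402\ldots$. Green \cite{Green} simplified their construction
and reached $c=2\sqrt{2\log(4/3)}=1.822\ldots$, and Hunter \cite{Hunter} sharpened
the lower-order term. Behrend's sets have since been improved as well
\cite{EHPS,ER}, but that route reaches only $c\approx2.607$.

Our aim is a simpler proof of the theorem of Linial and Shraibman, in both its
combinatorial and its computational form. We obtain each in a slightly stronger
version. Throughout, $N\ge2$ and
\[
m=\Bigl\lceil\sqrt{\tfrac13\log N}\,\Bigr\rceil .
\]

\begin{theorem}\label{thm:set}
There is an explicit partition of $[N]\times[N]$ into at most $36m\cdot16^m$
corner-free sets. Its largest part has size at least
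\[
N^2/2^{\frac{4}{\sqrt3}\sqrt{\log N}+O(\log\log N)}.
\]
In particular, \eqref{eq:shape} holds with $c=4/\sqrt3=2.309\ldots<2\sqrt{\log e}$.
\end{theorem}

The label of the part that contains a given point is computed in time polynomial in
$\log N$. One pass over the grid therefore identifies the largest part.

\subsection{The Communication Viewpoint}

In the Number On the Forehead model of Chandra, Furst and Lipton \cite{CFL}, three
players $P_x,P_y,P_z$ evaluate a function of $(x,y,z)$. Each sees the two inputs
that do not appear in her name, and they communicate on a common board. The
complexity of a protocol is the number of bits written in the worst case. The
\emph{exactly-$N$} problem asks whether three numbers in $[N]$ sum to $N$.
Replacing $z$ by $N-z$ reduces it to the \emph{addition problem}: given
$x,y\in[N]$ and an integer $z$, decide whether $x+y=z$.

We need only \emph{one-round} protocols. Here $P_z$ posts a message, each of the
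other two players replies with one bit, and the answer is ``yes'' exactly when both
bits are $1$. Their connection with corners is well known, and we include the proof.

\begin{claim}[implicit in \cite{CFL}]\label{cl:corner}
In a one-round protocol for the addition problem, the pairs $(x,y)$ on which $P_z$
posts any given message form a corner-free set.
\end{claim}

\begin{proof}
Suppose that $(x,y)$, $(x+\delta,y)$ and $(x,y+\delta)$ yield the same message. Run
the protocol on $(x,y,z)$ with $z=x+y+\delta$. Then $P_x$ has the same view as on
the yes-instance $(x+\delta,y,z)$, and $P_y$ has the same view as on the
yes-instance $(x,y+\delta,z)$. Both reply $1$, so $x+y=z$ and $\delta=0$.
\end{proof}

Explicit protocols that match Behrend's constant were given in \cite{LPS,AlS}, and
the protocol of \cite{LS} has complexity $(2\sqrt{\log e}+o(1))\sqrt{\log N}$. The
next theorem implies that result. By Claim~\ref{cl:corner}, it also implies
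Theorem~\ref{thm:set}.

\begin{theorem}\label{thm:protocol}
The addition problem, and hence three-player exactly-$N$, has an explicit one-round
protocol in which $P_z$ posts one of at most $36m\cdot16^m$ messages. Its
complexity is at most
\[
\tfrac{4}{\sqrt3}\sqrt{\log N}+O(\log\log N).
\]
\end{theorem}

Like the earlier protocols, ours turns integers into vectors and then checks vector
addition by comparing squared lengths. We take this test from Alon and Shraibman
\cite{AlS}, and the idea behind it is Behrend's. The difficulty is that carries
keep the passage to vectors from being additive. The earlier proofs deal with this
as follows.

\begin{itemize}
\item Linial and Shraibman estimate the conditional entropy of the carry vector,
which gives a protocol for typical inputs. To reach all inputs, they cover the grid
by translates of the typical set, using Lov\'asz's bound for set cover.

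\item Green's proof is the simplest that we know of. He keeps the pairs whose
base-$q$ digits satisfy $q/2\le x_i+y_i<3q/2$, controls their carries by induction,
and counts them. This yields one corner-free set. A protocol again requires a
covering by translates, which is obtained probabilistically (see \cite{HPSSS}).
\end{itemize}

In our proof, Claim~\ref{cl:round} below and the inequality $3<4$ replace all of
these steps. No input is discarded, and the players need no precomputed list of
translates.

\section{Proof of Theorem \ref{thm:protocol}}

For a real number $a$ and an integer $\sigma$, let $[a]_\sigma$ be whichever of
$\lfloor a\rfloor$ and $\lfloor a\rfloor+1$ has the parity of $\sigma$.

\begin{claim}\label{cl:round}
For any real $a$ and $b$, the identity
$[a]_\sigma+[b]_\tau=[a+b]_{\sigma+\tau}$ holds for three of the four pairs
$(\sigma,\tau)\in\{0,1\}^2$.
\end{claim}

\begin{proof}
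The two sides have the same parity, so they agree whenever the left side is
$\lfloor a+b\rfloor$ or $\lfloor a+b\rfloor+1$. With
$k=\lfloor a\rfloor+\lfloor b\rfloor$, the four values of the left side are
$k,\,k+1,\,k+1,\,k+2$, while $\lfloor a+b\rfloor$ is $k$ or $k+1$.
\end{proof}

Put $q=2^m$ and $d=3m$, so that $q^d\ge N$. Given an integer $w$ and
$s\in\mathbb Z^m$, round the numbers $w/q,\dots,w/q^d$ in blocks of three, using
the parity of $s_j$ throughout the $j$-th block. That is, define
$V_s(w)\in\mathbb Z^{d+1}$ by
\[
V_s(w)_0=w,\qquad V_s(w)_i=[w/q^i]_{s_{\lceil i/3\rceil}}\quad(1\le i\le d).
\]
For \emph{every} $x$ and $y$ there are $s,t\in\{0,1\}^m$ such that
\begin{equation}\label{eq:add}
V_s(x)+V_t(y)=V_{s+t}(x+y).
\end{equation}
Indeed, by Claim~\ref{cl:round}, each of the three coordinates in block $j$ rules
out only one of the four values of $(s_j,t_j)$, so some value remains. To be
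definite, take the lexicographically first such value.

We measure a vector $u=(u_0,\dots,u_d)$ by the quadratic form
\[
Q(u)=\sum_{i=0}^{d-1}(u_i-qu_{i+1})^2+u_d^2,
\]
which vanishes only at $u=0$. Write $X=V_s(x)$, $Y=V_t(y)$ and $Z=V_{s+t}(z)$. Once
$s$ and $t$ are on the board, each player knows the vectors of the two inputs that
she sees.

\bigskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\begin{protocol}\label{prot}
{\sf Deciding whether $x+y=z$, on all inputs}
\begin{enumerate}
\item $P_z$ chooses $s,t$ as in \eqref{eq:add}, and posts $s$, $t$ and $r=Q(X-Y)$.
\item $P_y$ replies $1$ exactly when $Q(2X-Z)=r$.
\item $P_x$ replies $1$ exactly when $Q(2Y-Z)=r$.
\end{enumerate}
\end{protocol}
\end{minipage}}
\bigskip

If $x+y=z$, then $X+Y=Z$ by \eqref{eq:add}. Hence $2X-Z=X-Y$ and $2Y-Z=Y-X$, and
both replies are $1$. Conversely, if both replies are $1$, then the parallelogram
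law
\[
Q(2X-Z)+Q(2Y-Z)=2Q(X-Y)+2Q(X+Y-Z)
\]
gives $Q(X+Y-Z)=0$. Thus $X+Y=Z$, and coordinate $0$ of this equation reads
$x+y=z$. So the protocol is correct.

Finally, we count the messages. Every rounding error lies in $(-1,1]$, so $u=X-Y$
has coordinates $u_i=(x-y)/q^i+\varepsilon_i$ with $|\varepsilon_i|<2$. Therefore
\[
|u_i-qu_{i+1}|=|\varepsilon_i-q\varepsilon_{i+1}|<2+2q\le3q\qquad(0\le i<d),
\]
and $|u_d|<3$ because $|x-y|<q^d$. It follows that $r$ is an integer with
\begin{equation}\label{eq:r}
0\le r<9(d+1)q^2.
\end{equation}
The right side is at most $36m\cdot4^m$, and there are $4^m$ pairs $(s,t)$. Hence
there are at most $36m\cdot16^m$ messages, and the number of bits written is at most
\[
4m+\log m+O(1)=\tfrac4{\sqrt3}\sqrt{\log N}+O(\log\log N).
\]
This proves Theorem~\ref{thm:protocol}, and with it Theorem~\ref{thm:set}.\qed

\section{Discussion}

A protocol of this type that spends $\lambda$ bits per coordinate on securing
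additivity leads to the constant $c=2\sqrt{2\lambda}$. Posting all the carries
costs $\lambda=1$. The entropy calculation in \cite{LS} gives
$\lambda=\frac12\log e=0.721\ldots$. Two bits for every three coordinates give
$\lambda=\frac23$.

The fraction $\frac34$ in Claim~\ref{cl:round} is the one found by Green. For fixed
$\sigma$ and $\tau$, the identity says that the two rounding errors, which lie in
$(-1,1]$, have their sum in $(-1,1]$ too. Up to an affine change of variables, this
is Green's digit condition, in the torus form used by Hunter \cite{Hunter}.
Changing the parities plays the role of translating the inputs in \cite{LS}. What
we add is the observation that four translates of the excluded region partition the
torus exactly, together with the description by rounding that makes this evident.

Two of the devices have relatives in other fields. The numbers $u_i-qu_{i+1}$ are
signed digits, a classical means of stopping carries from propagating \cite{Avi}.
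The use of $k+1$ shifts to serve $k$ coordinates is familiar from computational
geometry (see, e.g., \cite{Chan}).

\paragraph{Remark}
Green's constant is smaller than $4/\sqrt3$. If only one corner-free set is wanted,
the same proof recovers it. Take any integers $d\ge1$ and $q\ge2$ with $q^d\ge N$,
and use blocks of length one, so that $s,t\in\{0,1\}^d$. By Claim~\ref{cl:round},
each pair $(x,y)$ satisfies \eqref{eq:add} for $3^d$ of the $4^d$ choices of
$(s,t)$. Hence some fixed choice serves at least $(3/4)^dN^2$ pairs. With this
choice, Protocol~\ref{prot} is correct on these pairs for every $z$. By the proof of
Claim~\ref{cl:corner}, those among them that share a value of $r$ form a corner-free
set. Now \eqref{eq:r} gives
\[
\rho^{\angle}_3(N)\ge\frac{(3/4)^d}{9(d+1)q^2}.
\]
Taking $d=\bigl\lceil\sqrt{2\log N/\log(4/3)}\,\bigr\rceil$ and
$q=\lceil N^{1/d}\rceil$ yields \eqref{eq:shape} with $c=2\sqrt{2\log(4/3)}$.

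\medskip
It would be good to have this constant for all inputs with no loss of simplicity.

\begin{question}
Is there an equally direct rule for choosing the parities that secures
\eqref{eq:add} for all $x,y$ and costs only $\log(4/3)+o(1)$ bits per coordinate?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AS74} M.~Ajtai and E.~Szemer\'edi, \emph{Sets of lattice points that form
no squares}, Studia Sci. Math. Hungar. \textbf{9} (1974), 9--11.

\bibitem{AlS} N.~Alon and A.~Shraibman, \emph{Number on the forehead protocols
yielding dense Ruzsa--Szemer\'edi graphs and hypergraphs}, Acta Math. Hungar.
\textbf{161} (2020), 488--506.

\bibitem{Avi} A.~Avi\v{z}ienis, \emph{Signed-digit number representations for fast
parallel arithmetic}, IRE Trans. Electronic Computers \textbf{EC-10} (1961),
389--400.

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms
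in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946),
331--332.

\bibitem{Chan} T.~M. Chan, \emph{Approximate nearest neighbor queries revisited},
Discrete Comput. Geom. \textbf{20} (1998), 359--373.

\bibitem{CFL} A.~K. Chandra, M.~L. Furst and R.~J. Lipton, \emph{Multi-party
protocols}, Proc. 15th ACM Symposium on Theory of Computing (1983), 94--99.

\bibitem{EHPS} C.~Elsholtz, Z.~Hunter, L.~Proske and L.~Sauermann, \emph{Improving
Behrend's construction: Sets without arithmetic progressions in integers and over
finite fields}, arXiv:2406.12290.

\bibitem{ER} C.~Elsholtz and A.~Roth, \emph{A tower of reducible sets and new lower
bounds for three-term progression-free sets in $\mathbb F_p^n$ and in the
integers}, arXiv:2611.40206.

\bibitem{Green} B.~Green, \emph{Lower bounds for corner-free sets}, New Zealand J.
Math. \textbf{51} (2021), 1--2.

\bibitem{HPSSS} L.~Hambardzumyan, T.~Pitassi, S.~Sherif, M.~Shirley and
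A.~Shraibman, \emph{An improved protocol for ExactlyN with more than 3 players},
arXiv:2309.06554.

\bibitem{Hunter} Z.~Hunter, \emph{Corner-free sets via the torus},
arXiv:2209.10012.

\bibitem{JLLOS} M.~Jaber, Y.~P. Liu, S.~Lovett, A.~Ostuni and M.~Sawhney,
\emph{Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

\bibitem{LPS} N.~Linial, T.~Pitassi and A.~Shraibman, \emph{On the communication
complexity of high-dimensional permutations}, Proc. 10th Innovations in Theoretical
Computer Science Conference (2019).

\bibitem{LS} N.~Linial and A.~Shraibman, \emph{Larger corner-free sets from better
NOF exactly-$N$ protocols}, Discrete Analysis 2021:19, 9 pp.

\bibitem{Sz} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements
in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{vdW} B.~L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung},
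Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\end{thebibliography}

\end{document}
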